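\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\mg}[2]{\langle #1,#2\rangle}

\title{Components of Hom complexes \\ and homotopy equivalences of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dochtermann showed that a graph map is a $\times$-homotopy equivalence exactly when it induces equivalences of $\Hom$ complexes. We strengthen this for finite graphs. First, no map is needed: $G$ and $H$ are $\times$-homotopy equivalent as soon as $\Hom(G,T)$ and $\Hom(H,T)$ have the same number of components for every $T$, and two explicit graphs $T$ suffice. Second, every $\times$-homotopy equivalence is equal to a sequence of unfoldings followed by a sequence of foldings, which answers a question of Dochtermann. Finally, we study the numbers of components of $\Hom(T,G)$. We show that they determine the homotopy type of $\Hom(K_2,G)$ among connected graphs. They determine $G$ itself, up to foldings, in several cases, including connected graphs without $4$-cycles and flag triangulations of closed connected manifolds. Whether they always do so is left open.
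\end{abstract}

\section{Introduction}

By the Yoneda lemma, an object of a category is determined by the functor that it represents. In some categories one may forget the naturality and keep only the sizes of the sets of morphisms. The model is Lov\'asz's theorem that a finite graph is determined by the numbers of maps into it, and also by the numbers of maps out of it (see \cite{Lov67} and \cite[Section 5.4]{Lov12}).

In this paper we ask what survives when graph maps are counted up to $\times$-homotopy. Homotopy classes of maps $G\to H$ are the components of the complex $\Hom(G,H)$. Dochtermann's characterization of homotopy equivalences \cite[Theorem 5.2]{Doc} is a statement of Yoneda type: a given map $f:G\to H$ is a homotopy equivalence if and only if the maps that it induces on $\Hom(?,T)$, or on $\Hom(T,?)$, are homotopy equivalences for all $T$, or just bijections on components. In Theorem \ref{right} we remove the map from the contravariant half of this result. If $\Hom(G,T)$ and $\Hom(H,T)$ have equally many components for all $T$, then $G$ and $H$ are homotopy equivalent.

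Dochtermann also asks when a homotopy equivalence of finite graphs can be factored into foldings and unfoldings, and observes that an answer would add a condition to his theorem \cite[Question 6.8]{Doc}. In Theorem \ref{factor} we show that it always can, and that all the unfoldings may be done first. Equivalent graphs have long been known to be \emph{connected} by such moves; the issue is to obtain the given map exactly. Chih and Scull \cite{CS} decompose homotopies into moves at single vertices and identify the resulting homotopy category. The factorization is asserted in passing by Goyal and Santhanam \cite[Section 3]{GS}, but we know of no earlier proof.

The covariant half is harder, and here our result is partial. Suppose $\Hom(T,G)$ and $\Hom(T,H)$ have equally many components for all $T$. In Theorem \ref{left} we show that $G$ and $H$ have a common retract $M$ such that, for every graph $W$, the space $\Hom(W,M)$ is homotopy equivalent to a union of components of $\Hom(W,G)$, and likewise of $\Hom(W,H)$. For several classes of graphs $G$ this forces $H$ to be homotopy equivalent to $G$ (Corollary \ref{classes}). We do not prove this for all $G$.

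Lov\'asz's theorem has been extended to many categories, by Pultr \cite{Pul} and more recently in \cite{DJR,FM,Reg}. These extensions use factorization systems or inclusion--exclusion over subobjects and quotients. That method does not carry over directly to homotopy classes, because a subgraph need not give a subset of them: the two classes of maps $K_2\to K_2$ merge in $K_3$. We use growth rates and polynomial interpolation instead.

The paper is organized as follows. Section 2 collects definitions and known facts. Section 3 treats the components of $\Hom(G,T)$, Section 4 the factorization of homotopy equivalences, and Section 5 the components of $\Hom(T,G)$.

\section{Graphs, homotopy, and Hom complexes}

All graphs are finite and undirected, and are nonempty unless stated otherwise. Loops are allowed and multiple edges are not. We write $v\sim w$ for adjacency, $N(v)$ for the set of neighbors of $v$, and $e(G)$ for the number of edges, a loop counting as one edge. A graph is \emph{reflexive} if every vertex is looped. We let $I_n$ be the reflexive path on $0,\dots,n$, and ${\bf 1}=I_0$. Products are categorical.

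The exponential graph $H^G$ has as vertices all functions $V(G)\to V(H)$, with $f\sim g$ if $f(v)\sim g(w)$ whenever $v\sim w$. Its looped vertices are the graph maps, and we write $\mg{G}{H}$ for the reflexive graph that they induce. For reflexive $Z$ the exponential law gives
\begin{equation}\label{explaw}
\mg{W}{X^Z}=\mg{W\times Z}{X}=\mg{Z}{\mg{W}{X}}.
\end{equation}

\begin{defn}
Two maps $G\to H$ are \emph{homotopic} (that is, $\times$-homotopic) if they are joined by a walk in $\mg{G}{H}$. The homotopy is \emph{relative to} a subgraph if all maps in the walk agree on that subgraph. We write $[G,H]$ for the set of homotopy classes. A \emph{homotopy equivalence} is a map with an inverse up to homotopy.
\end{defn}

We will often glue graphs by pushouts. A map out of a pushout is a compatible family of maps on the pieces. Two such maps are adjacent if and only if they are adjacent on each piece, because every edge comes from a piece.

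The complex $\Hom(G,H)$ of \cite{BK} has a cell $\prod_v\Delta^{\eta(v)}$ for each assignment of nonempty sets $\eta(v)\subseteq V(H)$ such that $\eta(v)$ is completely joined to $\eta(w)$ whenever $v\sim w$.

\begin{defn}
If $u\ne v$ and $N(v)\subseteq N(u)$, the map $G\to G\setminus v$ sending $v$ to $u$ and fixing all other vertices is a \emph{folding}, and the inclusion $G\setminus v\to G$ is an \emph{unfolding}. A graph is \emph{stiff} if it has no folding. We say that $G$ \emph{folds to} an induced subgraph $K$ if some sequence of foldings leads from $G$ to $K$.
\end{defn}

Every graph folds to a stiff graph. We need the following facts from \cite[Remark 3.6, Proposition 4.7, Theorem 5.2 and Section 6]{Doc}.

\begin{prop}[Dochtermann]\label{known}
\hfill

(a) $\Hom(G,H)$ is homotopy equivalent to the clique complex of $\mg{G}{H}$, naturally in $H$. In particular its set of components is $[G,H]$.

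(b) Foldings and unfoldings are homotopy equivalences. A homotopy equivalence of graphs induces homotopy equivalences of $\Hom$ complexes in either entry.

(c) A homotopy equivalence between stiff graphs is an isomorphism.
\end{prop}

\section{Homotopy equivalence and the components of $\Hom(G,T)$}

In this section we build targets whose numbers of homotopy classes detect locally injective maps. Comparing rates of growth is a familiar way to study ordinary homomorphism counts (see for example \cite{KR}). Stiffness is what makes it work for homotopy classes.

Call a graph map an \emph{immersion} if it is injective on each neighborhood. The following fact goes back to Ne\v{s}et\v{r}il \cite{Nes}.

\begin{lemma}\label{order}
Two connected graphs that immerse in each other are isomorphic.
\end{lemma}

\begin{proof}
It suffices to show that an immersion of a connected graph in itself is an automorphism. Some power $p$ of it is idempotent, and so fixes a vertex. If $p(v)=v$ and $w\sim v$, then $w$ and $p(w)$ are neighbors of $v$ with the same image, so $p(w)=w$. Hence $p=\id$.
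\end{proof}

\begin{defn}
Let $A$ be a graph, possibly empty, and let $n\ge1$. The vertices of $A(n)$ are the pairs $(v,\ell)$, where $v\in V(A)$ and $\ell$ labels the edges at $v$ by elements of $\{1,\dots,n\}$. We put $(v,\ell)\sim(w,\ell')$ if $v\sim w$ and $\ell(vw)=\ell'(vw)$.
\end{defn}

\begin{lemma}\label{growth}
Let $D$ be a connected stiff graph with an edge, let $A$ have at most $N$ vertices, and put $C=N^{|V(D)|}$.

(a) $|[D,A(n)]|\le C\,n^{e(D)}$.

(b) If $D$ does not immerse in $A$, then $|[D,A(n)]|\le C\,n^{e(D)-1}$.

(c) If $D$ is a component of $A$, then $|[D,A(n)]|\ge n^{e(D)}$.
\end{lemma}

\begin{proof}
A map $x\mapsto(f(x),\ell_x)$ from $D$ to $A(n)$ is a lift of a map $f:D\to A$. It gives each edge $xy$ of $D$ the label $\ell_x(f(x)f(y))=\ell_y(f(x)f(y))$. By definition, two lifts of the same $f$ are adjacent if and only if they label the edges of $D$ in the same way. There are at most $C$ maps $f$, and (a) follows.

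If $f$ is not an immersion, some vertex $x$ has neighbors $y\ne y'$ with $f(y)=f(y')$. The distinct edges $xy$ and $xy'$ then receive the same label in every lift. This gives (b).

For (c), let $i:D\to A$ be the inclusion. If $g\sim i$, then $\emptyset\neq N(v)\subseteq N(g(v))$ for every $v\in V(D)$. So $g(v)$ lies in $D$, and $g(v)=v$ by stiffness. Thus $i$ is homotopic only to itself. A homotopy that starts at a lift of $i$ therefore consists of lifts of $i$, and preserves the labelling. Every labelling of the edges of $D$ comes from a lift of $i$, so there are at least $n^{e(D)}$ classes.
\end{proof}

\begin{thm}\label{right}
Let $G$ and $H$ be graphs, and put $N=|V(G)|+|V(H)|$ and $n=(2N)^N+1$. The following are equivalent.

(1) $G$ and $H$ are homotopy equivalent.

(2) For every graph $T$, the complexes $\Hom(G,T)$ and $\Hom(H,T)$ have the same number of components.

(3) The same holds for every graph $T$ that maps to $G\amalg H$ and has at most $N(n^N+1)$ vertices.
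\end{thm}

\begin{proof}
Only $(3)\Rightarrow(1)$ needs proof. We may fold $G$ and $H$ to stiff graphs. Suppose that these are not isomorphic. We construct two graphs as in (3), one of which distinguishes $G$ from $H$.

A stiff graph is either a single unlooped vertex or a disjoint union of connected stiff graphs with edges. For every $T$, the number $|[G,T]|$ is the product of the numbers $|[D,T]|$ over the components $D$ of $G$ that have an edge. List these components for $G$ and for $H$, and cancel isomorphic pairs. This leaves lists $\mathcal G$ and $\mathcal H$, not both empty, with no isomorphism type in common.

By Lemma \ref{order}, some member $F$ of these lists immerses in no member that is not isomorphic to it. Say $F\in\mathcal G$. Let $A$ be the disjoint union of one graph from each of the other isomorphism types in $\mathcal G\cup\mathcal H$. Put
\[ T=A(n)\amalg G\amalg H,\qquad T^+=(A\amalg F)(n)\amalg G\amalg H=T\amalg F(n). \]
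Both graphs satisfy the restrictions in (3).

Let $D$ be a component of $G$ or $H$ with an edge. Then $|[D,?]|$ is additive over disjoint unions, and $1\le|[D,G\amalg H]|\le N^{|V(D)|}$. So the ratio $r(D)=|[D,T^+]|/|[D,T]|$ is defined and is at least $1$. Put $b(D)=(2N)^{|V(D)|}$. Lemma \ref{growth} gives
\[ r(F)\ge \frac{n^{e(F)}}{b(F)\,n^{e(F)-1}}=\frac{n}{b(F)},\qquad
r(D)\le\frac{b(D)\,n^{e(D)}}{n^{e(D)}}=b(D)\quad(D\in\mathcal H). \]
If neither $T$ nor $T^+$ distinguishes $G$ from $H$, then
\[ \frac n{b(F)}\le\prod_{D\in\mathcal G}r(D)=\prod_{D\in\mathcal H}r(D)\le\prod_{D\in\mathcal H}b(D). \]
This gives $n\le(2N)^N$, a contradiction.
\end{proof}

Note that if $G$ and $H$ have no loops, neither do the graphs in (3).

\begin{cor}
The functions $T\mapsto|[G,T]|$, with $G$ ranging over the homotopy equivalence classes of graphs, are linearly independent over $\mathbb C$.
\end{cor}

\begin{proof}
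They are multiplicative under products and take the value $1$ at ${\bf 1}$. By Theorem \ref{right} they are distinct, and distinct characters of a monoid are linearly independent.
\end{proof}

\section{Foldings, unfoldings, and homotopy equivalences}

Call a map \emph{elementary} if it is a composite of foldings, unfoldings and isomorphisms. We show that every homotopy equivalence is elementary. We begin with a criterion for folding, which adapts an argument of Stong \cite{Sto} for finite spaces.

Suppose $P$ folds to $K$ in $k$ steps, and let $\rho_t:P\to P$ be the composite of the first $t$ foldings. A folding is adjacent to the identity, so $\rho_0,\dots,\rho_k$ is a homotopy relative to $K$. We call it the \emph{folding homotopy}. It satisfies $\rho_t\rho_s=\rho_{\max(s,t)}$.

\begin{lemma}\label{stong}
Let $K$ be an induced subgraph of $P$. If $\id_P$ is homotopic, relative to $K$, to a map with image in $K$, then $P$ folds to $K$.
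\end{lemma}

\begin{proof}
Fold vertices outside $K$ for as long as possible, arriving at $P'$. Restricting the homotopy to $P'$ and composing with the retraction $P\to P'$ shows that $P'$ also satisfies the hypothesis. If $g\sim\id_{P'}$, then $N(v)\subseteq N(g(v))$ for all $v$, so $g$ fixes each vertex outside $K$. Hence the homotopy is constant, and $P'=K$.
\end{proof}

For a map $p:L\to X$ and $m\ge 1$, let $\Cyl_m(p)$ be obtained from $L\times I_m$ and $X$ by identifying $(v,0)$ with $p(v)$. It folds to $X$: working down from the top level, fold each $(v,i)$ to $(v,i-1)$. The composite sends $(v,m)$ to $p(v)$.

In the formulas below we use that $\min$ and $\max$ are graph maps on products of reflexive paths.

\begin{lemma}\label{under}
Suppose $L$ and $X$ both fold to a graph $K$, and $p:L\to X$ is the identity on $K$. Then $p$ is elementary.
\end{lemma}

\begin{proof}
Let $\sigma_0,\dots,\sigma_k$ be the folding homotopy of $L$. If $k=0$, then $p$ is a composite of unfoldings, so assume $k\ge1$. Let $C$ be the quotient of $\Cyl_{2k}(p)$ in which $(w,i)$ is identified with $w$, for all $w\in V(K)$ and all $i$. The top level of $C$ is an induced copy of $L$, which meets $X$ in $K$. Folding the vertices $(v,i)$ with $v\notin V(K)$ downwards takes $C$ to $X$, and restricts to $p$ on the top level. So it is enough to show that $C$ folds to its top level.

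We apply Lemma \ref{stong}. First use the homotopy
\[ (v,i)\mapsto\big(\sigma_{\min(t,\,i,\,2k-i)}(v),\,i\big),\qquad 0\le t\le k, \]
and follow it by
\[ (v,i)\mapsto\begin{cases}\big(\sigma_i(v),\,\min(i,k-t)\big)&i\le k,\\ \big(\sigma_{2k-i}(v),\,\max(i,k+t)\big)&i\ge k,\end{cases}\qquad 0\le t\le k. \]
The two cases agree in $C$ when $i=k$, since $\sigma_k(v)\in V(K)$. Both homotopies fix $K$ and the levels $0$ and $2k$, so they extend by the identity on $X$. They end at a map from $C$ to the union of $X$ and the top level. Finish with the folding homotopy of $X$, extended by the identity on the top level.
\end{proof}

A homotopy equivalence need not carry a stiff subgraph of its source onto a subgraph to which its target folds \cite[Example 6.7]{Doc}. So Lemma \ref{under} does not apply directly. We get around this by attaching a cylinder along the path that the stiff subgraph follows while the target is folded.

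\begin{thm}\label{factor}
For a graph map $f:G\to H$ the following are equivalent.

(1) $f$ is a homotopy equivalence.

(2) $f$ is elementary.

(3) Up to renaming vertices, $f$ is a sequence of unfoldings followed by a sequence of foldings.
\end{thm}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is Proposition \ref{known}(b).

For $(2)\Rightarrow(3)$, consider a folding $X\to X\setminus v$ followed by an unfolding that adds a vertex $x$. Add $x$ to $X$ instead, with the same neighbors. This is an unfolding, and it does not change $N(v)$, so $v$ can still be folded to the same vertex. The composite is unchanged. Repeating this exchange moves all the unfoldings to the front.

We turn to $(1)\Rightarrow(2)$. Let $G$ fold to a stiff graph $K$, with folding homotopy $\sigma_t$. Let $H$ fold to a stiff graph $K'$, with folding homotopy $\rho_0,\dots,\rho_k$. By Proposition \ref{known}, the map $\theta=\rho_kf|_K:K\to K'$ is an isomorphism.

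Let $H'$ be obtained by gluing $G$ to $H$ along $f|_K$, and let $j:G\to H'$ be the canonical map. Then $f=qj$, where $q:H'\to H$ is the identity on $H$ and is $f$ on $G$. The homotopy $\sigma_t$, extended by the identity on $H$, shows that $H'$ folds to $H$. So $q$ is elementary by Lemma \ref{under}, and it remains to treat $j$.

Let $L=(G\times\{0\})\cup(K\times I_k)$. Define $p:L\to H'$ to be $j$ on $G\times\{0\}$, and $(v,s)\mapsto\rho_sf(v)$ on $K\times I_k$. Put $m=k+1$ and $Q=\Cyl_m(p)$, and write the vertices of $L\times I_m$ as $(v,s,i)$. Then $j$ is the inclusion $v\mapsto(v,0,m)$ of $G$ in $Q$, followed by foldings from $Q$ to $H'$. By Lemma \ref{under} it suffices to show that $Q$ folds to $K_0=K\times\{0\}\times\{m\}$. We give a homotopy relative to $K_0$ in three stages.

First, $Q$ is obtained by gluing $G\times I_m$, along $K\times I_m$, to the cylinder $Q_1$ of the map $p:K\times I_k\to H$. So $\sigma_t\times\id$ deforms $Q$ into $Q_1$, relative to $Q_1$.

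Next, for $0\le t\le k$ define $\Theta_t:Q_1\to Q_1$ to be $\rho_t$ on $H$, and
\[ \Theta_t(v,s,i)=\big(v,\ \max(s,\min(t,m-i)),\ i\big) \]
on $K\times I_k\times I_m$. The two formulas agree at level $0$ because $\rho_t\rho_s=\rho_{\max(s,t)}$. This is a homotopy relative to $K_0$, with $\Theta_0=\id$.

Finally, let $D$ be the subgraph of $I_k\times I_m$ induced by the pairs $(s,i)$ with $s\ge\min(k,m-i)$. The map $\Theta_k$ factors as a graph map $Q_1\to K\times D$ followed by the natural map $K\times D\to Q_1$. The first factor is given by the formula above on $K\times I_k\times I_m$, and by $h\mapsto(\theta^{-1}\rho_k(h),k,0)$ on $H$. These agree at level $0$, since $\theta^{-1}\rho_k\rho_sf(v)=v$. Now $D$ contracts to $(0,m)$ relative to that vertex: use $(s,i)\mapsto(s,\max(i,t))$ and then $(s,m)\mapsto(\min(s,k-t),m)$. This deforms $\Theta_k$ to a map into $K_0$, and Lemma \ref{stong} completes the proof.
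\end{proof}

\section{The components of $\Hom(T,G)$}

We now count maps into a graph. The plan is to single out a class of maps that do not kill any topology, and to show that their number can be recovered from the numbers $|[T,G]|$.

\subsection{Null maps and faithful maps}

\begin{defn}
A map from a connected reflexive graph to a reflexive graph is \emph{null} if it is homotopic to a constant map. A graph map $f:A\to X$ is \emph{faithful} if the following holds for every graph $W$, every connected reflexive graph $Y$ and every map $a:Y\to\mg{W}{A}$: if $f_*a:Y\to\mg{W}{X}$ is null, then $a$ is null.
\end{defn}

Faithfulness depends only on the homotopy class of $f$. Identities and composites of faithful maps are faithful.

\begin{lemma}\label{inj}
If $f:A\to X$ is faithful, then $\Hom(W,A)\to\Hom(W,X)$ is injective on $\pi_d$ for every graph $W$, every $d\ge1$ and every base point.
\end{lemma}

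\begin{proof}
We work with the clique complexes of $\mg{W}{A}$ and $\mg{W}{X}$. Up to free homotopy, an element of the kernel is represented by a simplicial map $a$ on a barycentric subdivision $S$ of a triangulated $d$-sphere. By the contiguity form of simplicial approximation \cite[Section 3.5]{Spa}, there are an iterated barycentric subdivision $S'$ of $S$ and a simplicial approximation $b:S'\to S$ to the identity such that $f_*ab$ is in the contiguity class of a constant map.

The complex $S'$ is the clique complex of its reflexive $1$-skeleton $Y$. Two maps from $S'$ to a clique complex are contiguous exactly when the corresponding graph maps on $Y$ are adjacent. So $f_*ab$ is null, hence $ab$ is null, and the element is trivial.
\end{proof}

The next lemma is a version of the classical $\sqrt k$ bound on the total influence of a monotone function \cite[Chapter 2]{OD}. Related bounds on the number of topologically essential coordinates of a graph map are used in \cite{KOWZ,AFOTW}.

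\begin{lemma}\label{axis}
Let $Y$ be a connected reflexive graph, $y_0$ a vertex of $Y$, and $q\geq 1$. There is an integer $k$ with the following property. For every reflexive graph $U$ with at most $q$ vertices, every map $\Phi:Y^k\to U$ is null on one of the $k$ coordinate axes through $(y_0,\dots,y_0)$.
\end{lemma}

\begin{proof}
Let $P$ be the set of nonempty cliques of $Y$, let $s=|P|$, and take $k>q^2s^6$. For $\sigma\in P^k$ the set $\Phi(\sigma)=\Phi(\sigma_1\times\dots\times\sigma_k)$ is a clique of $U$. Write $\sigma[i,\tau]$ for $\sigma$ with its $i$th entry replaced by $\tau$.

Choose $\sigma$ uniformly at random. For cliques $\tau\subsetneq\tau'$, let $\xi_i=1_{\sigma_i=\tau'}-1_{\sigma_i=\tau}$. These variables are independent, with mean $0$ and variance at most $1$. By the Cauchy--Schwarz inequality,
\[ \sum_{i=1}^k\mathbb E\Big(|\Phi(\sigma[i,\tau'])|-|\Phi(\sigma[i,\tau])|\Big)=s\,\mathbb E\Big(|\Phi(\sigma)|\sum_{i=1}^k\xi_i\Big)\le sq\sqrt k. \]
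Summing over all pairs $\tau\subsetneq\tau'$ gives at most $s^3q\sqrt k<k$. The differences on the left are nonnegative integers. Hence there are $i$ and $\sigma$ for which they vanish for all pairs at once.

Since $Y$ is connected, the clique $\Phi(\sigma[i,\tau])$ is then independent of $\tau$. Pick $y_j\in\sigma_j$ for $j\ne i$. The line through these vertices in direction $i$ maps into a clique, so $\Phi$ is null on it. Moving each $y_j$ to $y_0$ along a walk shows that $\Phi$ is null on the $i$th axis.
\end{proof}

We also need a remark about subdivided graphs. Let $Z$ be the reflexive graph obtained from a loopless graph by replacing each edge with a path of length $m$, and let $V$ be reflexive. A map $Z\to V$ consists of values at the original vertices and a walk for each edge. We allow shorter walks, padded with pauses. Two maps $Z\to V$ are adjacent if they differ at a single vertex and their values there are adjacent. Hence, provided $m$ is large compared with the lengths of the walks involved, the following operations preserve the homotopy class:

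(i) moving pauses along a walk, by the change $u,u,u'\leftrightarrow u,u',u'$;

(ii) inserting or deleting a walk followed by its reverse, by repeating the change $u,u,u\leftrightarrow u,u',u$;

(iii) moving the value at an original vertex along a walk, while extending the incident walks accordingly. For one step, place a pause at that end of each incident walk and then change the value.

\begin{prop}\label{gadget}
Let $A,G,H$ be graphs, let $X\in\{G,H\}$, and let $c$ be a homotopy class of maps $A\to X$ that are not faithful. There is a map $\beta:A\to B$ with the following properties.

(a) For every map $R$ from $B$ to $G$ or to $H$, the map $R\beta$ is not faithful.

(b) There are maps $o(f):B\to X$, for $f\in c$, with $o(f)\beta=f$. If $f\sim f'$, then $o(f)$ and $o(f')$ are joined by a walk in $\mg{B}{X}$ whose composite with $\beta$ has the form $f,\dots,f,f',\dots,f'$.
\end{prop}

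\begin{proof}
Choose $W$, $Y$ and a non-null map $a:Y\to\mg{W}{A}$ such that $f_*a$ is null for $f\in c$. Fix $y_0\in V(Y)$, and take $k$ from Lemma \ref{axis}, with $q$ at least the numbers of vertices of $\mg{W}{G}$ and $\mg{W}{H}$.

Regard $c$ as a component of $\mg{A}{X}$. Form a reflexive graph $Z$ by replacing each non-loop edge of $c$ with a path of length $m$, where $m$ is large enough for the finitely many operations below. Let $\pi:Z\to c$ fix the original vertices and send the interior of each path to one of its ends. Put
\[ B=X^Z,\qquad \beta(v)(z)=\pi(z)(v). \]
Evaluation at $z$ is a map $B\to X$ whose composite with $\beta$ is $\pi(z)$, and adjacent vertices of $Z$ give adjacent evaluations. Taking $o(f)$ to be evaluation at $f$ proves (b).

For (a), put $U=\mg{W}{X}$. By (\ref{explaw}), the map $\beta_*a:Y\to\mg{W}{B}=\mg{Z}{U}$ corresponds to the map
\[ \gamma:Z\to\mg{Y}{U},\qquad \gamma(z)=\pi(z)_*a. \]
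All values of $\gamma$ are null maps. By (iii), $\gamma$ is homotopic to a map $\gamma'$ that sends each original vertex to a constant map $Y\to U$, and sends each subdivided edge $\varepsilon$ to a walk $\delta_\varepsilon$. These data can be chosen independently of $m$. For $y\in V(Y)$ we get a walk $\delta_\varepsilon(y)$ in $U$ whose endpoints do not depend on $y$.

Define $\Phi:Y^k\to\mg{Z}{U}$ as follows. The map $\Phi(y_1,\dots,y_k)$ takes the same constant values as $\gamma'$ at the original vertices, and sends $\varepsilon$ to the concatenation
\[ \delta_\varepsilon(y_1)\ \overline{\delta_\varepsilon(y_0)}\ \delta_\varepsilon(y_2)\ \overline{\delta_\varepsilon(y_0)}\ \cdots\ \overline{\delta_\varepsilon(y_0)}\ \delta_\varepsilon(y_k), \]
padded at the end. Here a bar denotes the reversed walk. This is a graph map, since each segment is a graph map on the product of $Y^k$ with a reflexive path, and consecutive segments agree at their common end.

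Restrict $\Phi$ to any coordinate axis, and view the result as a map $Z\to\mg{Y}{U}$. All segments but one cancel in pairs by (ii), leaving $\gamma'$. So on every axis $\Phi$ is homotopic to $\beta_*a$. Now let $R$ be a map from $B$ to $G$ or $H$. By Lemma \ref{axis}, $R_*\Phi$ is null on some axis. Hence $(R\beta)_*a$ is null. Since $a$ is not null, $R\beta$ is not faithful.
\end{proof}

\subsection{Counting faithful classes}

We will glue many copies of $B$ along $A$ and interpolate in the number of copies. The next lemma shows that the counts behave well, even when there are no copies. Its proof follows the pattern of the Eilenberg--Zilber lemma on degenerate simplices.

\begin{lemma}\label{exp}
Let $c$ and $\beta:A\to B$ be as in Proposition \ref{gadget}, and let $\kappa$ be at least the number of maps $B\to X$. Let $A\to D$ be any map, and let $D_n$ be the pushout of $D$ and $n$ copies of $B$ along $A$. Let $\nu(n)$ be the number of classes in $[D_n,X]$ that restrict to $c$ on $A$. Then there are rational numbers $\lambda_i$ such that
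\[ \nu(n)=\sum_{i=1}^{\kappa}\lambda_i\,i^n\qquad\text{for all }n\ge0. \]
\end{lemma}

\begin{proof}
The maps in question are the tuples $(h;R_1,\dots,R_n)$, where $h:D\to X$ restricts to some $f\in c$, and $R_i:B\to X$ satisfies $R_i\beta=f$. Put $R_0=o(f)$. For a function $\varphi:\{0,\dots,l\}\to\{0,\dots,n\}$ with $\varphi(0)=0$, define
\[ \varphi^*(h;R_1,\dots,R_n)=(h;R_{\varphi(1)},\dots,R_{\varphi(l)}). \]
This is functorial in $\varphi$, and it respects homotopy. Indeed, given two adjacent tuples, move all entries with $\varphi(i)=0$ along the walk in Proposition \ref{gadget}(b). Switch $h$ and the other entries from the first tuple to the second at the step where $f$ changes to $f'$.

Let $z$ be a class. For $i,j\in\{0,\dots,n\}$, write $i\approx j$ if some representative of $z$ has $R_i=R_j$. If $i\approx j$ and $i\ne0$, the substitution that replaces $R_i$ by $R_j$ fixes one representative, and therefore fixes $z$. In each component of the relation $\approx$ choose a rooted spanning tree, taking $0$ as the root of its component. Starting from any representative, apply these substitutions from the roots outwards. We obtain a representative of $z$ that is constant on each component. So $\approx$ is an equivalence relation, and it defines a partition of $\{0,\dots,n\}$ with at most $\kappa$ blocks.

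Let $a_l$ be the number of classes for $n=l-1$ whose partition is discrete. Fix a partition of $\{0,\dots,n\}$ with $l$ blocks. Let $\varphi$ be a quotient map onto $\{0,\dots,l-1\}$ and $\psi$ a section, both fixing $0$. Then $\psi^*\varphi^*=\id$. By the previous paragraph, $\varphi^*$ and $\psi^*$ are inverse bijections between the classes counted by $a_l$ and the classes with the given partition. Hence
\[ \nu(n)=\sum_{l=1}^\kappa a_l\,S(n+1,l),\qquad S(n+1,l)=\frac1{l!}\sum_{i=1}^l(-1)^{l-i}\binom li i^{\,n+1}, \]
where $S(n+1,l)$ is the number of partitions of $n+1$ elements into $l$ blocks.
\end{proof}

\begin{prop}\label{count}
Suppose $|[T,G]|=|[T,H]|$ for every graph $T$. Then for every graph $A$, the sets $[A,G]$ and $[A,H]$ contain the same number of faithful classes.
\end{prop}

\begin{proof}
Let $c_1,\dots,c_r$ be the classes in $[A,G]\amalg[A,H]$ that are not faithful. Let $A\to B_j$ be given by Proposition \ref{gadget} for $c_j$, and let $\kappa$ bound the number of maps from any $B_j$ to $G$ or to $H$. For ${\bf n}=(n_1,\dots,n_r)$, let $T({\bf n})$ be obtained by gluing to $A$, for each $j$, $n_j$ copies of $B_j$. Write
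\[ p(x)=\prod_{i=1}^\kappa\Big(1-\frac xi\Big)=\sum_{n=0}^\kappa p_nx^n. \]
For $X\in\{G,H\}$ consider the sum
\[ \sum_{{\bf n}\in\{0,\dots,\kappa\}^r}p_{n_1}\cdots p_{n_r}\,\big|[T({\bf n}),X]\big|. \]
Sort the classes in each $[T({\bf n}),X]$ by their restriction to $A$. By Proposition \ref{gadget}(a), a faithful class in $[A,X]$ occurs only for ${\bf n}=0$, so it contributes $p_0^r=1$. For a class $c_j$, sum over $n_j$ first, holding the other coordinates fixed. By Lemma \ref{exp} the result is a linear combination of $p(1),\dots,p(\kappa)$, which is $0$.

So the sum is the number of faithful classes in $[A,X]$. By hypothesis it is the same for $G$ and $H$.
\end{proof}

\begin{thm}\label{left}
Suppose $\Hom(T,G)$ and $\Hom(T,H)$ have the same number of components for every graph $T$. Then $G$ and $H$ have a common retract $M$ with the following properties.

(a) For every graph $W$, the inclusions of $\Hom(W,M)$ in $\Hom(W,G)$ and in $\Hom(W,H)$ are homotopy equivalences onto unions of components.

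(b) If $G$ is connected, then $\Hom(K_2,M)\to\Hom(K_2,G)$ is a homotopy equivalence, and likewise for $H$.

(c) If $M=G$, then $G$ and $H$ are homotopy equivalent.
\end{thm}

In particular, for connected graphs these numbers determine the homotopy type of $\Hom(K_2,G)$.

\begin{proof}
The identities of $G$ and $H$ are faithful. So Proposition \ref{count} gives faithful maps $f:G\to H$ and $g:H\to G$. Choose $n\ge1$ such that $p=(gf)^n$ and $p'=(fg)^n$ are idempotent. The maps $f$ and $(gf)^{2n-1}g$ restrict to inverse isomorphisms between the images of $p$ and $p'$. Let $M$ be this common retract.

Write $p=ir$, with $i:M\to G$ the inclusion and $ri=\id$. On $\Hom(W,?)$ the map $i$ is injective on components, and injective on homotopy groups. Since $p$ is faithful, Lemma \ref{inj} shows that $r$ is injective on homotopy groups as well. So $i$ is an isomorphism on homotopy groups at every base point of $\Hom(W,M)$, and (a) follows from Whitehead's theorem. The argument for $H$ is the same.

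For (b) we may assume that $G$ has an edge, so that $M$ has an edge $uv$. Since $G$ is connected, moving one end at a time takes every oriented edge of $G$ to $(u,v)$ or to $(v,u)$. So every component of $\Hom(K_2,G)$ meets $\Hom(K_2,M)$, and (a) applies.

For (c), we have maps $i':G\to H$ and $r':H\to G$ with $r'i'=\id$. Composition with $r'$ is a surjection $[H,H]\to[H,G]$ between finite sets of the same size, and so is a bijection. It sends both $i'r'$ and $\id_H$ to $r'$. Hence $i'r'$ is homotopic to $\id_H$.
\end{proof}

\subsection{Graphs determined by the counts}

In the next statement no assumption is made on $H$.

\begin{cor}\label{classes}
Let $G$ be homotopy equivalent to one of the following:

(a) a connected graph $G_0$ with no proper retract $M$ for which the inclusion $\Hom(K_2,M)\to\Hom(K_2,G_0)$ is a homotopy equivalence;

(b) a connected loopless graph without $4$-cycles;

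(c) a reflexive graph whose clique complex is a closed connected manifold.

\noindent Then a graph $H$ is homotopy equivalent to $G$ if and only if $\Hom(T,G)$ and $\Hom(T,H)$ have the same number of components for every graph $T$.
\end{cor}

\begin{proof}
We may assume that $G$ is itself one of the listed graphs. By Theorem \ref{left}(c) it suffices to show that $M=G$. In case (a) this is Theorem \ref{left}(b).

In case (b) we may also assume that $G$ is stiff. Then either $G$ is $K_1$ or $K_2$, which have no proper retract, or $G$ has minimum degree at least $2$. In the second case, every cell $\Delta^S\times\Delta^{S'}$ of $\Hom(K_2,G)$ has $|S|=1$ or $|S'|=1$. Counting cells gives the Euler characteristic $2|V(G)|-2e(G)$. The retract $M$ is a connected induced subgraph with an edge, so the same formula holds for $M$. By Theorem \ref{left}(b), $|V(G)|-e(G)=|V(M)|-e(M)$. Hence contracting $M$ to a vertex turns $G$ into a tree. If $M\ne G$, this tree has a leaf outside $M$, contrary to the degree bound.

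In case (c), apply Theorem \ref{left}(a) with $W={\bf 1}$. The inclusion of clique complexes is then a homotopy equivalence. A proper subcomplex of a closed connected manifold does not carry its mod $2$ fundamental class, so $M=G$.
\end{proof}

Our argument controls all positive-dimensional homotopy groups. It does not exclude that the retraction $G\to M$ identifies different components of some $\Hom(W,G)$. This is what separates Theorem \ref{left} from the full covariant analogue of Theorem \ref{right}, which we have been unable to prove or disprove.

\begin{question}
If $\Hom(T,G)$ and $\Hom(T,H)$ have the same number of components for every graph $T$, must $G$ and $H$ be homotopy equivalent?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFOTW}
S.~Avvakumov, M.~Filakovsk\'y, J.~Opr\v{s}al, G.~Tasinato, and U.~Wagner.
Hardness of 4-colouring $G$-colourable graphs. arXiv:2504.07592.

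\bibitem{BK}
E.~Babson and D.~N. Kozlov.
Complexes of graph homomorphisms. {\em Israel J. Math.}, 152:285--312, 2006.

\bibitem{CS}
T.~Chih and L.~Scull.
A homotopy category for graphs. arXiv:1901.01619.

\bibitem{DJR}
A.~Dawar, T.~Jakl, and L.~Reggio.
Lov\'asz-type theorems and game comonads. arXiv:2105.03274.

\bibitem{Doc}
A.~Dochtermann.
Hom complexes and homotopy theory in the category of graphs.
{\em European J. Combin.}, 30:490--509, 2009. arXiv:math/0605275.

\bibitem{FM}
S.~Fujino and M.~Matsumoto.
Lov\'asz's hom-counting theorem by inclusion-exclusion principle. arXiv:2206.01994.

\bibitem{GS}
S.~Goyal and R.~Santhanam.
(Lack of) model structures on the category of graphs. arXiv:1902.09182.

\bibitem{KR}
S.~Kopparty and B.~Rossman.
The homomorphism domination exponent. arXiv:1004.2485.

\bibitem{KOWZ}
A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna, and S.~\v{Z}ivn\'y.
Topology and adjunction in promise constraint satisfaction. arXiv:2003.11351.

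\bibitem{Lov67}
L.~Lov\'asz.
Operations with structures. {\em Acta Math. Acad. Sci. Hungar.}, 18:321--328, 1967.

\bibitem{Lov12}
L.~Lov\'asz.
{\em Large networks and graph limits}. American Mathematical Society, 2012.

\bibitem{Nes}
J.~Ne\v{s}et\v{r}il.
Homomorphisms of derivative graphs. {\em Discrete Math.}, 1:257--268, 1971.

\bibitem{OD}
R.~O'Donnell.
{\em Analysis of Boolean functions}. Cambridge University Press, 2014.

\bibitem{Pul}
A.~Pultr.
Isomorphism types of objects in categories determined by numbers of morphisms.
{\em Acta Sci. Math. (Szeged)}, 35:155--160, 1973.

\bibitem{Reg}
L.~Reggio.
Polyadic sets and homomorphism counting. arXiv:2110.11061.

\bibitem{Spa}
E.~H. Spanier.
{\em Algebraic topology}. McGraw-Hill, 1966.

\bibitem{Sto}
R.~E. Stong.
Finite topological spaces. {\em Trans. Amer. Math. Soc.}, 123:325--340, 1966.

\end{thebibliography}

\end{document}
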